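\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\imb}{imb}

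\begin{document}
\title{Colour-balanced perfect matchings with optimal error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how closely a perfect matching can reproduce the colour distribution of a complete $k$-uniform hypergraph with $r$ equally frequent colours.
When the number of vertices is at least a fixed power of $r$, we show that a total error of $O(r^{1/k})$ can be achieved, and that this is best possible whenever $k$ is a prime power.
For large complete graphs, the answer to a problem of Pardey and Rautenbach therefore has order $\sqrt r$, where the best previous bound, due to Hogan, Scott and Tsarev, was $O(r^2)$.
\end{abstract}
\maketitle

\section{Introduction}

A basic question in discrepancy theory concerns representative substructures of edge-coloured hypergraphs, meaning copies of a given hypergraph $F$ in which every colour is about as frequent as it is in the host.
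We study how small the total error can be made when the host is complete and $F$ is a perfect matching or another sparse spanning structure.

We write \emph{$k$-graph} for $k$-uniform hypergraph and $K_n^{(k)}$ for the complete $k$-graph on $n$ vertices.
An edge-colouring is \emph{balanced} if all colour classes have the same size.
For $n$ divisible by $kr$, let $\imb_k(n,r)$ be the least number such that every balanced $r$-edge-colouring of $K_n^{(k)}$ has a perfect matching $M$ with
\[
\sum_{i=1}^r \Big| |M_i|-\frac{n}{kr}\Big| \leq \imb_k(n,r),
\]
where $M_i$ is the set of edges of colour $i$ in $M$.

The first results dealt with graphs and two colours.
Answering a question of Caro, Hansberg, Lauri and Zarb~\cite{CHLZ}, Ehard, Mohr and Rautenbach~\cite{EMR} and Kittipassorn and Sinsap~\cite{KS} proved that $\imb_2(n,2)=0$.
The latter authors asked whether exact balance is also attainable with more colours.
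Pardey and Rautenbach~\cite{PR} found a counterexample with three colours on $K_6$ and asked how large the error can be.
In its form for all uniformities, their problem reads as follows.

\begin{problem}\label{prob}
For fixed $k\geq 2$, how fast does $\imb_k(n,r)$ grow with $r$?
\end{problem}

Pardey and Rautenbach proved that $\imb_2(n,r)=O(r\sqrt{n\log r})$ and conjectured a bound of $O(r^2)$.
Hollom~\cite{Hol} obtained the bound $4^{r^2}$, which is independent of $n$, and Banerjee and Hollom~\cite{BH} gave such a bound for graph factors.
In a parallel line of work on fair representation, begun by Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv~\cite{AAB}, Alon~\cite{Alon} had obtained errors exponential in $r$ for colour classes of arbitrary sizes.

The strongest results so far are due to Hogan, Scott and Tsarev~\cite{HST}.
They confirmed the conjecture of Pardey and Rautenbach by showing that $\imb_k(n,r)=O_k(r^2)$, and they proved a quadratic bound for all spanning graphs of bounded degree as well.
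In the other direction, they showed that exact balance can fail in complete graphs even when $n/r$ is large, and they gave a lower bound of $\sqrt{r/2}$ for the corresponding problem in complete bipartite graphs.

\subsection*{Results}

We show that the error is $O_k(r^{1/k})$ as soon as $n$ is polynomially large in $r$.
For graphs, and more generally when $k$ is a prime power, we also give a matching construction.
This settles Problem~\ref{prob} for large $n$ in these uniformities.

The upper bound holds for many spanning structures and does not need the colouring to be balanced.
The following class is the one we work with.

\begin{definition}
An $n$-vertex $k$-graph is \emph{$\Delta$-admissible} if every vertex lies in at most $\Delta$ edges and at least $n/\Delta$ pairs of vertices lie in exactly one edge.
\end{definition}

Perfect matchings are $2$-admissible, and tight Hamilton cycles on at least $2k$ vertices are $k$-admissible.
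For $\Delta\geq2$, every graph whose degrees lie between $1$ and $\Delta$ is $\Delta$-admissible.

Fix an $r$-edge-colouring of $K_n^{(k)}$ and an $n$-vertex $k$-graph $F$.
The \emph{density} of a colour is the proportion of edges that receive it, and its \emph{fair share} is its density multiplied by $e(F)$.
Let $\bmu=(\mu_1,\dots,\mu_r)$ be the vector of fair shares.
A \emph{rounding} of $\bmu$ is a vector $\bz$ with $z_i\in\{\lfloor\mu_i\rfloor,\lceil\mu_i\rceil\}$ for all $i$ and $\sum_i z_i=e(F)$.
The \emph{profile} $\bp(G)\in\Z^r$ of a subgraph $G$ lists its number of edges in each colour.

\begin{theorem}\label{thm:main}
Let $k,\Delta\geq2$ and $\gamma:=1/(40k\Delta)$.
There is $C>0$ such that the following holds for all $n$ and $r$.
Let $F$ be a $\Delta$-admissible $k$-graph on $n$ vertices, and let $K_n^{(k)}$ be $r$-edge-coloured so that every colour has density at least $n^{-\gamma}$.
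Then there are a copy $F'$ of $F$ and a rounding $\bz$ of $\bmu$ with
\[
\|\bp(F')-\bz\|_1\leq\|\bp(F')-\bz\|_2^2\leq Cr^{1/k}.
\]
\end{theorem}

The first inequality holds for every integer vector.
Note that all but $Cr^{1/k}$ of the colours receive exactly their rounded fair share.
Our second result shows that this number of exceptions cannot be avoided.

\begin{theorem}\label{thm:lower}
Let $k\geq2$.
For infinitely many $r$ there is $\rho>0$ such that, for infinitely many $n$ divisible by $k$, some $r$-edge-colouring of $K_n^{(k)}$ has the following properties.
\begin{enumerate}
\item Every colour has density at least $\rho$, and its fair share of a perfect matching is an integer.
\item In every perfect matching, at least $r^{1/k}/(4k^2)$ colours do not receive exactly their fair share.
\end{enumerate}
If $k$ is a prime power, then the colouring can be taken to be balanced.
\end{theorem}

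In a balanced colouring every density equals $1/r$, and an integer vector is its own only rounding.
The two theorems therefore give the following.

\begin{corollary}\label{cor:matchings}
For every $k\geq2$ there is $C>0$ such that $\imb_k(n,r)\leq Cr^{1/k}$ whenever $n\geq r^{80k}$ is divisible by $kr$.
If $k$ is a prime power, then $\limsup_{t\to\infty}\imb_k(krt,r)\geq r^{1/k}/(4k^2)$ for infinitely many~$r$.
\end{corollary}

We obtain the same improvement from $r^2$ to $\sqrt r$ for Hamilton cycles, factors and all other graphs of bounded degree without isolated vertices.

\begin{corollary}
Let $\Delta\geq2$, and let $F$ be a graph on $n\geq r^{80\Delta}$ vertices whose degrees lie between $1$ and~$\Delta$ and whose number of edges is divisible by $r$.
Then every balanced $r$-edge-colouring of $K_n$ contains a copy of $F$ that can be made balanced by recolouring $O_\Delta(\sqrt r)$ edges.
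\end{corollary}

Our approach comes from the opposite problem of finding perfect matchings with a large colour-bias.
There, H\`an, Lang, Marciano, Pavez-Sign\'e, Sanhueza-Matamala, Treglown and Z\'arate-Guer\'en~\cite{HLM} use \emph{switchers}, which are pairs of small matchings with the same vertex set and different profiles.
By comparing vertices across their common neighbourhoods, they prove that a colouring without switchers is governed by a partition of the vertices.
We carry out this comparison modulo those changes of profile that switchers produce in abundance.
In this sense \emph{every} colouring with dense colour classes is governed by vertex labels.
The new observation is that these labels are generated by the vertices of one rainbow clique, and such a clique has only $O(r^{1/k})$ vertices.

Section~\ref{sec:key} turns this outline into our key lemma, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}.
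A balancing lemma needed for that deduction is proved in Section~\ref{sec:balancing}.
Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conc} discusses what remains open.

\section{Switchers and rainbow cliques}\label{sec:key}

Here we show that switchers can move any small error onto a fixed set of $O(r^{1/k})$ colours.
Let $V$ be the vertex set of $K_n^{(k)}$, and let $c$ be an $r$-edge-colouring.
We denote the standard basis of $\R^r$ by $\be_1,\dots,\be_r$ and put $\chi(e):=\be_{c(e)}$.
We abbreviate $S\cup\{x\}$ to $S+x$.
For an injection $\varphi$ and elements $u,v$ of its domain, $\varphi^{uv}$ is obtained from $\varphi$ by exchanging the images of $u$ and $v$.

A \emph{star} is a $k$-graph without isolated vertices in which a distinguished vertex, the \emph{centre}, lies in every edge.
It is \emph{good} if some vertex other than the centre lies in exactly one edge.
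Fix a good star $L$, and let $2L$ consist of two disjoint copies of $L$, with centres $u$ and $v$.
A \emph{switcher} is an injection $\varphi\colon V(2L)\to V$, and its \emph{effect} is the vector
\[
\bs(\varphi):=\bp(\varphi^{uv}(2L))-\bp(\varphi(2L)).
\]
When $L$ is a single edge, the switchers with non-zero effect are among those of order $2k$ in~\cite{HLM}.

A vector is \emph{popular} if it is the effect of at least an $n^{-1/4}$-proportion of all switchers.
Let $\cP$ be the set of popular vectors.
Since $\bs(\varphi^{uv})=-\bs(\varphi)$, we have $\cP=-\cP$.
We write $\ba\sim_\ell\mathbf b$ if $\ba-\mathbf b$ is a sum of at most $\ell$ popular vectors, with repetitions allowed.
Such relations can be reversed and negated.
They can also be added and chained, in which case the subscripts add up.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $k,\Delta\geq2$ and $\gamma:=1/(40k\Delta)$, and let $n$ be sufficiently large in terms of $k$ and~$\Delta$.
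Suppose that $L$ is a good star with at most $\Delta$ edges and that every colour has density at least $n^{-\gamma}$.
Then there are a set $J\subseteq[r]$ with $1\leq|J|\leq kr^{1/k}+1$ and a linear map $\psi\colon\R^r\to\R^r$ such that, for every $i\in[r]$,
\begin{enumerate}
\item $\psi(\be_i)$ is an integer vector supported on $J$ with $\|\psi(\be_i)\|_1\leq4k^2$, and
\item $\be_i\sim_{5k^3}\psi(\be_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density condition gives $r\leq n^\gamma$.
We first pass to a small vertex set that contains every colour and no unpopular switcher.

\begin{claim}\label{claim:sample}
There are disjoint sets $R,Z\subseteq V$ with $|R|\geq n^{2\gamma}$ and $|Z|=k-1$ such that every colour appears on an edge inside $R$, and every switcher with image in $R\cup Z$ has a popular effect.
\end{claim}

\begin{proofclaim}
Let $\ell:=\lceil n^{2\gamma}\rceil$.
Choose $\ell$ edges independently and uniformly at random, and extend their union uniformly at random to a set $R$ of size $k\ell$.
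Let $Z$ be a uniformly random $(k-1)$-subset of $V\sm R$.
The probability that $R$ misses some colour is at most $r(1-n^{-\gamma})^\ell=o(1)$.

The effect of a switcher is determined by the colours of at most $4\Delta$ edges, so at most $r^{4\Delta}$ effects occur.
Hence the proportion of switchers with an unpopular effect is at most $n^{4\Delta\gamma-1/4}$.
By symmetry, $R\cup Z$ is a uniformly random set of its size, which is at most $n^{3\gamma}$.
As $2L$ has at most $2k\Delta$ vertices, the expected number of switchers inside $R\cup Z$ with an unpopular effect is at most
\[
n^{6k\Delta\gamma}\cdot n^{4\Delta\gamma-1/4}\leq n^{8k\Delta\gamma-1/4}=n^{-1/20}.
\]
So both properties hold with positive probability.
\end{proofclaim}

Fix such sets $R$ and $Z$.
The next claim adapts the first step in the proof of the Key Lemma of~\cite{HLM}.
It says that all common neighbours of two vertices see the same difference between them.

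\begin{claim}\label{claim:compare}
Let $x,y\in R$ be distinct, and let $S,S'\subseteq(R\cup Z)\sm\{x,y\}$ be $(k-1)$-sets. Then
\[
\chi(S+y)-\chi(S+x)\sim_{2k}\chi(S'+y)-\chi(S'+x).
\]
\end{claim}

\begin{proofclaim}
We can pass from $S$ to $S'$ within $S\cup S'$ by at most $k-1$ exchanges of single vertices.
So it suffices to prove the relation with subscript $2$ when $S\sm S'=\{a\}$ and $S'\sm S=\{a'\}$.

Since $L$ is good, the copy of $L$ with centre $u$ has a vertex $w\neq u$ that lies in exactly one edge $e$.
Choose a switcher $\varphi$ with image in $(R\cup Z)\sm\{a'\}$ such that
\[
\varphi(u)=x,\qquad\varphi(v)=y,\qquad\varphi(e\sm\{u\})=S\qquad\text{and}\qquad\varphi(w)=a.
\]
Let $\varphi'$ agree with $\varphi$ except that $\varphi'(w)=a'$.
Every edge of $2L$ other than $e$ contributes equally to $\bs(\varphi)$ and $\bs(\varphi')$.
Thus the two sides of the desired relation differ by $\bs(\varphi)-\bs(\varphi')$, which is a sum of two popular vectors by Claim~\ref{claim:sample}.
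\end{proofclaim}

Give each vertex $x\in R$ the label $\alpha(x):=\chi(Z+x)$, and put $\alpha(X):=\sum_{x\in X}\alpha(x)$ for $X\subseteq R$.

\begin{claim}\label{claim:additive}
For all edges $e,f\subseteq R$, we have $\chi(e)-\chi(f)\sim_{2k^2}\alpha(e)-\alpha(f)$.
\end{claim}

\begin{proofclaim}
If $e=S+y$ and $f=S+x$, then Claim~\ref{claim:compare} with $S'=Z$ gives the relation with subscript $2k$.
In general, we pass from $f$ to $e$ in at most $k$ such steps and add the relations.
\end{proofclaim}

We now show that few labels generate all the others.
The argument is modelled on the use of maximal dissociated sets in additive combinatorics (see~\cite{TV}).

\begin{claim}\label{claim:basis}
There is a set $B\subseteq R$ with $|B|\leq kr^{1/k}$ such that every $x\in R$ satisfies $\alpha(x)\sim_{2k^2}\beta(x)$, where $\beta(x)$ is a sum of at most $2k-1$ vectors of the form $\pm\alpha(b)$ with $b\in B$.
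\end{claim}

\begin{proofclaim}
Say that $B\subseteq R$ \emph{spans} a vertex $x\in R\sm B$ if there are edges $e,f\subseteq R$ of the same colour with $x\in e\sm f$ and $e\triangle f\subseteq B+x$.
Start with $B=\emptyset$.
As long as some vertex of $R\sm B$ is not spanned by $B$, add one such vertex to $B$.

The final set $B$ is a rainbow clique.
Indeed, if distinct edges $e,f\subseteq B$ had the same colour, then the vertex of $e\triangle f$ that was added last would have been spanned at the time of its addition.
So either $|B|<k$ or $(|B|/k)^k\leq\binom{|B|}{k}\leq r$.
In both cases $|B|\leq kr^{1/k}$.

For $x\in B$, put $\beta(x):=\alpha(x)$.
Any other $x\in R$ is spanned by $B$, say by means of $e$ and $f$.
Since $\chi(e)=\chi(f)$, Claim~\ref{claim:additive} gives $\alpha(e\sm f)\sim_{2k^2}\alpha(f\sm e)$.
We may therefore take $\beta(x):=\alpha(f\sm e)-\alpha(e\sm(f+x))$.
\end{proofclaim}

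To finish, let $J:=\{1\}\cup\{c(Z+b)\colon b\in B\}$.
For each $i\in[r]$, choose an edge $f_i\subseteq R$ of colour $i$ and define
\[
\psi(\be_i):=\be_1+\sum_{x\in f_i}\beta(x)-\sum_{x\in f_1}\beta(x).
\]
This integer vector is supported on $J$ and has $\ell_1$-norm at most $1+2k(2k-1)\leq4k^2$.
By Claims~\ref{claim:additive} and~\ref{claim:basis},
\[
\be_i\sim_{2k^2}\be_1+\alpha(f_i)-\alpha(f_1)\sim_{4k^3}\psi(\be_i).
\]
As $2k^2+4k^3\leq5k^3$, the lemma follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

In view of the Key Lemma, we look for a copy of $F$ whose error is very small after applying $\psi$, and which contains enough switchers to remove the rest of the error.
Two lemmata serve this purpose.
Each of them controls $d$ coordinates accurately and $D$ further coordinates roughly.
From now on, $\|\cdot\|$ is the Euclidean norm, and $\widehat w$ is the vector formed by the first $d$ coordinates of $w\in\R^{d+D}$.

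The first lemma uses the classical linear-algebraic rounding method of Beck and Fiala~\cite{BF} and of B\'ar\'any and Grinberg~\cite{BG}.

\begin{lemma}\label{lem:rounding}
Let $d\geq1$ and $D\geq0$.
Let $Y$ be a finite set that is partitioned into blocks, and let $\lambda\in[0,1]^Y$ have an integer sum on every block.
For each $y\in Y$, let $w_y\in\R^{d+D}$ satisfy $\|w_y\|\leq\eta$.
Then there is $\zeta\in\{0,1\}^Y$, with the same block sums as $\lambda$, such that $\xi:=\sum_y(\zeta_y-\lambda_y)w_y$ satisfies
\[
\|\widehat\xi\|\leq3\eta\sqrt d\qquad\text{and}\qquad\|\xi\|\leq2\eta(d+D).
\]
\end{lemma}

\begin{proof}
Consider the polytope of all $\zeta\in[0,1]^Y$ with the prescribed block sums and with $\xi=0$.
It contains $\lambda$, so it has a vertex $\zeta^1$.
Let $Y_1$ be the set of non-integral coordinates of $\zeta^1$.
A block that meets $Y_1$ does so in at least two elements, so at most $|Y_1|/2+d+D$ of the defining equations involve $Y_1$.
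At a vertex there must be at least $|Y_1|$ such equations.
Hence $|Y_1|\leq2(d+D)$.
We will never change a coordinate outside $Y_1$, which guarantees the bound on $\|\xi\|$.

Now fix the coordinates outside $Y_1$ and repeat the argument, keeping only the block sums and the equations $\widehat\xi=0$.
This gives a point $\zeta$ with $\widehat\xi=0$ and at most $2d$ non-integral coordinates.

While $\zeta$ is not integral, pick two non-integral coordinates $y,y'$ in the same block, named so that $\langle\widehat\xi,\widehat w_y-\widehat w_{y'}\rangle\leq0$.
Increase $\zeta_y$ and decrease $\zeta_{y'}$ at the same rate until one of them is an integer.
This raises $\|\widehat\xi\|^2$ by at most $4\eta^2$.
After at most $2d$ steps, $\zeta$ is integral and $\|\widehat\xi\|^2\leq8\eta^2d$.
\end{proof}

An \emph{embedding} of an $n$-vertex $k$-graph $F$ is a bijection $\pi\colon V(F)\to V$.
Expectations of functions of $\pi$ refer to a uniformly random embedding.
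We postpone the proof of the second lemma to Section~\ref{sec:balancing}.

\begin{lemma}\label{lem:balancing}
Let $k,K\geq2$ and $d,D\geq1$, and let $F$ be an $n$-vertex $k$-graph with at least one edge and maximum degree at most $K$.
Consider two functions of an embedding $\pi$ of the following form.
\begin{enumerate}
\item $h(\pi)=\sum_{e\in E(F)}h_0(\pi(e))$, where $h_0$ maps the edges of $K_n^{(k)}$ into the unit ball of $\R^d$.
\item $g(\pi)=\sum_jg_j(\pi)$, where each $g_j$ takes values in the unit ball of $\R^D$ and depends only on the restriction of $\pi$ to a set $Q_j\subseteq V(F)$. Here $1\leq|Q_j|\leq K$, and each vertex lies in $Q_j$ for at most $K$ indices $j$.
\end{enumerate}
Then some embedding $\pi$ satisfies
\[
\|h(\pi)-\E h\|=O_{k,K}(\sqrt d)\qquad\text{and}\qquad\|g(\pi)-\E g\|=O_{k,K}(\sqrt n+d+D).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implicit constants in this proof depend only on $k$ and $\Delta$.
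For every copy $F'$ and every rounding $\bz$ we have $\|\bp(F')-\bz\|^2\leq2e(F)^2$.
By enlarging $C$, we may thus assume that $n$ is sufficiently large in terms of $k$ and $\Delta$.
Recall that $r\leq n^\gamma$.

For a non-isolated vertex $u$ of $F$, the edges containing $u$ form a star $F_u$ with centre $u$.
If $u$ belongs to a pair that lies in exactly one edge, then $F_u$ is good.
Each vertex belongs to at most $k\Delta$ such pairs, so at least $n/(k\Delta^2)$ of the stars $F_u$ are good.
They fall into $O(1)$ isomorphism classes (respecting centres), and each of them shares a vertex with $O(1)$ others.
We can therefore greedily select $2m$ vertex-disjoint stars
\[
F_{u_1},F_{v_1},\dots,F_{u_m},F_{v_m},\qquad m=\Omega(n),
\]
all isomorphic to the same good star $L$.
We call $F_{u_j}\cup F_{v_j}$ the $j$th \emph{site} and identify it with $2L$.

The restriction of an embedding $\pi$ to the $j$th site is a switcher, whose effect we denote by $\bs_j(\pi)$.
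If $\pi$ is uniformly random, then so is this switcher.
The sites are vertex-disjoint, and the $j$th site contains all edges of $F$ at $u_j$ and $v_j$.
Consequently, for any $I\subseteq[m]$, exchanging the images of $u_j$ and $v_j$ for all $j\in I$ produces a copy of $F$ with profile
\begin{equation}\label{eq:switch}
\bp(\pi(F))+\sum_{j\in I}\bs_j(\pi).
\end{equation}

Apply Lemma~\ref{lem:key} with the star $L$ to obtain $J$ and $\psi$, and put $d:=|J|=O(r^{1/k})$.
We regard the image of $\psi$ as a subset of $\R^J=\R^d$.

\begin{claim}\label{claim:embedding}
There are a rounding $\bz$ of $\bmu$ and an embedding $\pi$ such that, with $\by:=\bp(\pi(F))-\bz$,
\begin{enumerate}
\item $\|\psi(\by)\|=O(\sqrt d)$,
\item $\|\by\|_1=O(n^{2/3})$, and
\item every popular vector equals $\bs_j(\pi)$ for $\Omega(n^{3/4})$ indices $j$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
Apply Lemma~\ref{lem:rounding} with $D=0$ to a single block, consisting of the colours $i$ with $\mu_i\notin\Z$.
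Take $\lambda_i:=\mu_i-\lfloor\mu_i\rfloor$ and $w_i:=\psi(\be_i)$.
The $\lambda_i$ have an integer sum because $\sum_i\mu_i=e(F)$.
We obtain a rounding $\bz$ with $\|\psi(\bz-\bmu)\|=O(\sqrt d)$.

Next, put $h_0(e):=\psi(\chi(e))/(4k^2)$, so that $h(\pi)-\E h=\psi(\bp(\pi(F))-\bmu)/(4k^2)$.
Let $g(\pi)\in\R^r\times\R^{\cP}$ consist of the profile $\bp(\pi(F))$ together with, for each popular vector, the number of sites with that effect.
Then $g$ is a sum of one term for each edge of $F$ and one term for each site.
So Lemma~\ref{lem:balancing} applies with $K:=2k\Delta$ and $D:=r+|\cP|$.
Since $d+D\leq3r^{4\Delta}\leq\sqrt n$, it gives an embedding $\pi$ with
\[
\|\psi(\bp(\pi(F))-\bmu)\|=O(\sqrt d)\qquad\text{and}\qquad\|g(\pi)-\E g\|=O(\sqrt n).
\]
The first estimate and the choice of $\bz$ imply~(1).
The second estimate implies
\[
\|\by\|_1\leq\sqrt r\,\|\bp(\pi(F))-\bmu\|+r=O(\sqrt{rn})=O(n^{2/3}),
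\]
which is~(2).
It also shows that every popular vector is the effect of at least $n^{-1/4}m-O(\sqrt n)$ sites, which is~(3).
\end{proofclaim}

The vector $\by$ has integer entries.
By Lemma~\ref{lem:key} and the symmetry of $\cP$, it follows that
\[
\psi(\by)-\by=\sum_{i=1}^ry_i\big(\psi(\be_i)-\be_i\big)
\]
is a sum of at most $5k^3\|\by\|_1=O(n^{2/3})$ popular vectors.
By Claim~\ref{claim:embedding}(3), we can assign to these summands distinct sites with the corresponding effects.
Switching at those sites yields, by~\eqref{eq:switch}, a copy $F'$ of $F$ with
\[
\bp(F')-\bz=\by+(\psi(\by)-\by)=\psi(\by).
\]
Now Claim~\ref{claim:embedding}(1) gives $\|\bp(F')-\bz\|^2=O(d)=O(r^{1/k})$.
\end{proof}

\section{Balancing}\label{sec:balancing}

It remains to prove Lemma~\ref{lem:balancing}.
Following the strategy of Hogan, Scott and Tsarev~\cite{HST}, we partition $F$ into independent sets, partition the host at random, and embed one part at a time.
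Each step is then an assignment problem.
Their solution of this problem has an error that is quadratic in the dimension, which is too large for us.
We use repeated halving of rows and columns instead, a device that goes back to Alon, Spencer and Tetali~\cite{AST}.

\begin{lemma}\label{lem:assignment}
Let $|X|=|Y|=N$, and let $W$ map $X\times Y$ into the unit ball of $\R^{d+D}$.
Then there is a bijection $\tau\colon X\to Y$ such that
\[
\xi:=\sum_{x\in X}W(x,\tau(x))-\frac1N\sum_{x\in X}\sum_{y\in Y}W(x,y)
\]
satisfies $\|\widehat\xi\|=O(\sqrt d)$ and $\|\xi\|=O(d+D)$, with absolute implicit constants.
\end{lemma}

\begin{proof}
For non-empty $P\subseteq X$, let $W(P,y)$ be the average of $W(x,y)$ over $x\in P$.

\begin{claim}\label{claim:halve}
Let $P\subseteq X$ and $Q\subseteq Y$ both have size $b\geq2$.
Then $P$ can be split into sets $P_1$ and $P_2$ of sizes $\lfloor b/2\rfloor$ and $\lceil b/2\rceil$ such that $w_y:=W(P_1,y)-W(P_2,y)$ has norm $O(b^{-1/4})$ for all $y\in Q$.
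\end{claim}

\begin{proofclaim}
Let $\ell:=\lfloor b/2\rfloor$.
Fix $\ell$ disjoint pairs in $P$, and split each of them between $P_1$ and $P_2$ independently and uniformly at random.
If an element is left over, put it into $P_2$.
For fixed $y$, the vector $w_y$ is within distance $O(1/b)$ of $\ell^{-1}\sum_{i=1}^\ell\varepsilon_ia_i$, where the $\varepsilon_i$ are independent random signs and the $a_i$ are fixed vectors of norm at most $2$.
Expanding the fourth power gives
\[
\E\Big\|\sum_i\varepsilon_ia_i\Big\|^4\leq3\Big(\sum_i\|a_i\|^2\Big)^2\leq48\ell^2.
\]
Hence $\E\sum_{y\in Q}\|w_y\|^4=O(1/b)$, and any outcome that does not exceed this expectation will do.
\end{proofclaim}

A \emph{state} is a list of pairs $(P,Q)$ of non-empty sets with $|P|=|Q|$, such that the sets $P$ partition $X$ and the sets $Q$ partition $Y$.
Its \emph{value} is $\sum_{(P,Q)}\sum_{y\in Q}W(P,y)$.
We start with the single pair $(X,Y)$.
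For each integer $j\geq0$ with $2^j<N$, we perform one round in which every pair of size at least $2$ is halved.
At the start of round $j$, all pairs will have size $\lfloor N/2^j\rfloor$ or $\lceil N/2^j\rceil$.
The final state consists of singletons, so it defines a bijection $\tau$, and $\xi$ is the total change in value.

In round $j$, apply Claim~\ref{claim:halve} to every pair $(P,Q)$ of size at least $2$, and put $\lambda_y:=|P_1|/|P|$ for $y\in Q$.
All the vectors $w_y$ have norm at most $\eta_j=O((2^j/N)^{1/4})$.
Apply Lemma~\ref{lem:rounding} once, with all of these sets $Q$ as blocks, to obtain $\zeta$.
In each block, $Q_1:=\{y\in Q\colon\zeta_y=1\}$ has size $|P_1|$.
Replace $(P,Q)$ by $(P_1,Q_1)$ and $(P_2,Q\sm Q_1)$.

Since $W(P,y)=\lambda_yW(P_1,y)+(1-\lambda_y)W(P_2,y)$, the value changes in this round by exactly $\sum_y(\zeta_y-\lambda_y)w_y$.
Summing over the rounds gives $\|\widehat\xi\|\leq3\sqrt d\sum_j\eta_j$ and $\|\xi\|\leq2(d+D)\sum_j\eta_j$.
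The sum $\sum_j\eta_j$ is bounded by a geometric series, and is $O(1)$.
\end{proof}

We need two more tools.
The first is a weak form of the Poincar\'e inequality for random transpositions (compare~\cite{DS}), for which we include the short proof.

\begin{lemma}\label{lem:variance}
Let $\pi$ be a uniformly random bijection between two sets of size $n$, and let $\Phi(\pi)$ take values in a Euclidean space. Then
\[
\E\|\Phi-\E\Phi\|^2\leq n\max_{u,v}\E\|\Phi(\pi^{uv})-\Phi(\pi)\|^2.
\]
\end{lemma}

\begin{proof}
List the domain as $u_1,\dots,u_n$, and let $\E_i$ denote expectation given $\pi(u_1),\dots,\pi(u_i)$.
Given these values, and for a uniformly random $j\in\{i,\dots,n\}$, the bijection $\pi^{u_iu_j}$ is uniform among those that agree with $\pi$ on $u_1,\dots,u_{i-1}$.
So $\E_i\Phi-\E_{i-1}\Phi$ is the average of $\E_i[\Phi(\pi)-\Phi(\pi^{u_iu_j})]$ over $j\geq i$.
By Jensen's inequality, its expected squared norm is at most the maximum in the statement.
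The $n$ martingale differences are orthogonal, so the lemma follows.
\end{proof}

The second tool is Haxell's bound on the strong chromatic number.

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:haxell}
For every graph $G$ with maximum degree $\Delta(G)\geq1$, there is a positive integer $s\leq3\Delta(G)-1$ with the following property.
Whenever $V(G)$ is partitioned into parts of size $s$ and at most one smaller part, $G$ has a proper vertex-colouring with $s$ colours in which the vertices of each part receive distinct colours.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:balancing}]
Implicit constants depend only on $k$ and $K$, and we may assume that $n$ is large.
Let $G$ be the graph on $V(F)$ in which two vertices are adjacent if they lie in a common edge of $F$ or in a common set $Q_j$.
Take $s=O(1)$ from Theorem~\ref{thm:haxell}.
List the vertices in non-increasing order of their degree in $F$, and cut the list into intervals of length $s$, of which the last may be shorter.
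Theorem~\ref{thm:haxell} partitions $V(F)$ into sets $I_1,\dots,I_s$ that are independent in $G$ and meet each interval at most once.

The sizes of these sets differ by at most $1$.
Comparing two of them interval by interval (where a missing vertex counts as having degree zero) gives a telescoping sum, which shows that their degree sums in $F$ differ by at most $K$.
So if $\delta_a$ denotes the average degree in $F$ of the vertices in $I_a$, then
\begin{equation}\label{eq:degrees}
|\delta_a-\delta_b|=O(1/n)\qquad\text{for all }a,b\in[s].
\end{equation}

For a uniformly random embedding $\pi$, let $V_a:=\pi(I_a)$.
Let $\bar h(\pi)$ and $\bar g(\pi)$ be the conditional expectations of $h$ and $g$ given $V_1,\dots,V_s$.

\begin{claim}\label{claim:partition}
We have $\E\|\bar h-\E h\|^2=O(1)$ and $\E\|\bar g-\E g\|^2=O(n)$.
\end{claim}

\begin{proofclaim}
Exchanging two images changes $g$ by $O(1)$.
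So the second estimate follows from Lemma~\ref{lem:variance} and Jensen's inequality.

For a $k$-set $A\subseteq[s]$, let $e_A$ be the number of edges of $F$ that meet every $I_a$ with $a\in A$.
If a $k$-set $T\subseteq V(F)$ has one vertex in each $I_a$ with $a\in A$, put $\omega(T):=e_A/\prod_{a\in A}|I_a|$.
If $T$ meets some $I_a$ at least twice, put $\omega(T):=0$.
Then
\[
\bar h(\pi)=\sum_T\omega(T)h_0(\pi(T)),\qquad\omega(T)=O(n^{1-k}),\qquad\sum_{T\ni u}\omega(T)=\delta_a\ \text{ for }u\in I_a.
\]
Fix distinct vertices $u\in I_a$ and $v\in I_b$, and let $\Psi(\pi):=\bar h(\pi^{uv})-\bar h(\pi)$. We have
\[
\Psi(\pi)=\sum_S\big(\omega(S+u)-\omega(S+v)\big)\big(h_0(\pi(S+v))-h_0(\pi(S+u))\big),
\]
where $S$ ranges over the $(k-1)$-subsets of $V(F)\sm\{u,v\}$.

Condition on $\pi(u)$ and $\pi(v)$.
The second factor has the same conditional expectation for every $S$, and the first factors add up to $\delta_a-\delta_b$.
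By~\eqref{eq:degrees}, the conditional expectation of $\Psi$ has norm $O(1/n)$.
Exchanging the images of two vertices outside $\{u,v\}$ affects $O(n^{k-2})$ terms of the sum, and so changes $\Psi$ by $O(1/n)$.
By Lemma~\ref{lem:variance}, the conditional variance of $\Psi$ is $O(1/n)$.
Altogether $\E\|\Psi\|^2=O(1/n)$.
Applying Lemma~\ref{lem:variance} to $\bar h$ now gives the first estimate.
\end{proofclaim}

By Markov's inequality, we can fix $V_1,\dots,V_s$ so that $\|\bar h-\E h\|=O(1)$ and $\|\bar g-\E g\|=O(\sqrt n)$.
Given this choice, the restrictions $\pi|_{I_a}\colon I_a\to V_a$ are independent uniformly random bijections.
We fix them one after another while tracking the conditional expectation of $(h,g)\in\R^{d+D}$.

Suppose that $\pi$ has been fixed on $I_1,\dots,I_{a-1}$.
Every summand of $h$ or $g$ involves at most one vertex of $I_a$, and every vertex is involved in at most $2K$ summands.
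Hence the conditional expectation of $(h,g)$, given in addition that $\pi|_{I_a}=\tau$, is a constant plus $\sum_{u\in I_a}W(u,\tau(u))$, for some function $W$ with $\|W\|\leq2K$.
Its average over $\tau$ is the current conditional expectation.
By Lemma~\ref{lem:assignment}, we can choose $\tau$ so that the conditional expectation of $h$ moves by $O(\sqrt d)$ and that of $g$ by $O(d+D)$.
After $s=O(1)$ steps, $\pi$ is determined and has the required properties.
\end{proof}

\section{Constructions}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}.
As in the extremal examples of~\cite{HLM}, the colour of an edge essentially records how the edge meets a fixed vertex partition.
We merge a few of these colours to create many separate divisibility obstacles.
For related lower bounds in complete bipartite graphs, see~\cite{CCHMP,HST}.

Let $q$ be a prime divisor of $k$, and let $d\geq k^32^{k+2}$ be a multiple of $q$.
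A \emph{type} is a vector $\ba=(a_0,\dots,a_d)$ of non-negative integers with sum $k$.
It is \emph{pure} if $a_i=k$ for some $i\geq1$.
Let $\ba^0:=(k,0,\dots,0)$, and note that $\ba^0$ is not pure.
For a probability vector $\sigma=(\sigma_0,\dots,\sigma_d)$, define
\[
\theta_\ba(\sigma):=\binom{k}{a_0,\dots,a_d}\prod_{i=0}^d\sigma_i^{a_i}.
\]
This is the multinomial distribution, so $\sum_\ba\theta_\ba(\sigma)=1$ and $\sum_\ba a_i\theta_\ba(\sigma)=k\sigma_i$.

\begin{lemma}\label{lem:numbers}
There is a probability vector $\sigma$ with positive entries and $\sigma_0\geq1/2$ such that the following holds for infinitely many $T\in\N$.
There are positive numbers $y_\ba$ with
\[
\sum_\ba y_\ba=T\qquad\text{and}\qquad\sum_\ba|y_\ba-T\theta_\ba(\sigma)|\leq1,
\]
where $y_\ba\in\Z+1/q$ for pure types and $y_\ba\in\Z$ for all other types.
If $k$ is a power of $q$, we can also ensure that $T=t(2d)^k/q$ for some $t\in\N$, that $y_\ba=t/q$ for pure types, and that $t$ divides all other~$y_\ba$.
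\end{lemma}

\begin{proof}
Suppose first that $k$ is a power of $q$.
Take $\sigma_0:=1/2$ and $\sigma_i:=1/(2d)$ for $i\in[d]$.
For any $t\in\N$ with $t\equiv1\pmod q$, let $T:=t(2d)^k/q$ and
\[
y_\ba:=T\theta_\ba(\sigma)=\frac tq\binom{k}{a_0,\dots,a_d}d^{a_0}.
\]
This equals $t/q$ when $\ba$ is pure.
If $a_0>0$, then $q$ divides $d^{a_0}$.
For the remaining types, $q$ divides the multinomial coefficient, because $(\sum_iX_i)^k\equiv\sum_iX_i^k\pmod q$.

For general $k$, choose algebraically independent $\sigma_1,\dots,\sigma_d\in(0,1/(2d))$, and put $\sigma_0:=1-\sum_{i\geq1}\sigma_i$.
A homogeneous rational polynomial that vanishes at $\sigma$ vanishes on the whole hyperplane $\sum_iX_i=1$, and is therefore zero.
So the numbers $\theta_\ba(\sigma)$ are linearly independent over $\mathbb Q$.
As they add up to $1$, this remains true when $\theta_{\ba^0}(\sigma)$ is replaced by $1$.
By Kronecker's theorem, the sequence $(T\theta_\ba(\sigma))_{\ba\neq\ba^0}$, taken modulo $1$, visits every non-empty open subset of the torus for infinitely many $T\in\N$.
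For infinitely many $T$, we can thus choose $y_\ba$ for $\ba\neq\ba^0$ with the required fractional parts and with $\sum_{\ba\neq\ba^0}|y_\ba-T\theta_\ba(\sigma)|\leq1/2$.
Put $y_{\ba^0}:=T-\sum_{\ba\neq\ba^0}y_\ba$.
This is an integer because $q$ divides $d$, and it is within $1/2$ of $T\theta_{\ba^0}(\sigma)$.
All $y_\ba$ are positive when $T$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\sigma$, $T$ and $(y_\ba)$ from Lemma~\ref{lem:numbers}, with $T$ large in terms of $k$, $d$ and $\sigma$.
Put $n:=kT$ and $N:=\binom{n-1}{k-1}$, so that $\binom nk=TN$.
A colour with $yN$ edges then has fair share $y$ of a perfect matching.

The numbers $m_i:=\sum_\ba a_iy_\ba$ are integers, since $q$ divides $k$.
They satisfy $\sum_im_i=n$ and $\sum_i|m_i-n\sigma_i|\leq k$.
Partition $V$ into sets $V_0,\dots,V_d$ with $|V_i|=m_i$.
The type of an edge $e$ is $(|e\cap V_0|,\dots,|e\cap V_d|)$, and we let $e_\ba$ count the edges of type $\ba$.

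\begin{claim}\label{claim:close}
We have $\sum_\ba|e_\ba-y_\ba N|\leq2kN$.
\end{claim}

\begin{proofclaim}
Let $\sigma':=(m_0/n,\dots,m_d/n)$.
Among $k$ independent uniformly random vertices, a repetition occurs with probability at most $\binom k2/n$.
So the distributions $(e_\ba/(TN))_\ba$ and $(\theta_\ba(\sigma'))_\ba$ have $\ell_1$-distance at most $k(k-1)/n$.
The distributions $(\theta_\ba(\sigma'))_\ba$ and $(\theta_\ba(\sigma))_\ba$ have $\ell_1$-distance at most $k\|\sigma'-\sigma\|_1\leq k^2/n$.
Multiplying by $T=n/k$ and using Lemma~\ref{lem:numbers}, we get $\sum_\ba|e_\ba/N-y_\ba|\leq(k-1)+k+1$.
\end{proofclaim}

Split $[d]$ into $d/q$ \emph{groups} of size $q$.
We collect the types into \emph{kinds}: the $q$ pure types of a group form one kind, and every other type forms a kind on its own.
Let $\kappa_0:=\{\ba^0\}$.
For each kind $\kappa$, the number $y_\kappa:=\sum_{\ba\in\kappa}y_\ba$ is a positive integer.

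Fix a set $U\subseteq V_0$ of size $k2^{k+1}$.
Since $m_0\geq n/2-k$ and $n$ is large, the number of edges inside $V_0$ that meet $U$ is at least
\[
|U|\binom{m_0-|U|}{k-1}\geq|U|2^{-k}N=2kN.
\]
Call these edges \emph{spare}.
Label every edge with its kind, and then adjust the labels for each $\kappa\neq\kappa_0$ as follows.
If more than $y_\kappa N$ edges have label $\kappa$, relabel the surplus with $\kappa_0$.
If fewer do, make up the shortfall by relabelling previously unused spare edges with $\kappa$.
There are enough spare edges by Claim~\ref{claim:close}.
Afterwards, every $\kappa\neq\kappa_0$ labels exactly $y_\kappa N$ edges.
The same then holds for $\kappa_0$, because $\sum_\kappa y_\kappa N=\binom nk$.
Moreover,
\begin{equation}\label{eq:label}
\text{an edge that avoids $U$ and has a label $\kappa\neq\kappa_0$ is of kind $\kappa$.}
\end{equation}

For a group $A$ and a kind $\kappa$, the sum $\sum_{i\in A}a_i$ is the same for all $\ba\in\kappa$.
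Denote it by $\kappa(A)$, and say that $\kappa$ \emph{touches} $A$ if $\kappa(A)>0$.
Every kind touches at most $k$ groups, and $\kappa_0$ touches none.
Now let $M$ be any perfect matching.
Call $\kappa$ \emph{spoilt} if the number of edges of $M$ with label $\kappa$ differs from $y_\kappa$, or if one of these edges meets $U$.

\begin{claim}
Every group is touched by a spoilt kind.
\end{claim}

\begin{proofclaim}
Suppose that this fails for the group $A$, and let $M'$ consist of the edges of $M$ whose labels touch~$A$.
By~\eqref{eq:label}, the label of every edge in $M'$ is its kind.
So $M'$ covers
\[
\sum_\kappa\kappa(A)y_\kappa=\sum_{i\in A}m_i
\]
vertices of $\bigcup_{i\in A}V_i$, that is, all of them.
Fix $i\in A$, and let $\mathbf b$ be the pure type with $b_i=k$.
The edges of $M'$ whose type is not pure cover exactly $\sum_{\ba\text{ not pure}}a_iy_\ba=m_i-ky_{\mathbf b}$ vertices of $V_i$.
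The other $ky_{\mathbf b}$ vertices of $V_i$ must be covered by edges of type $\mathbf b$.
This is impossible, as $y_{\mathbf b}$ is not an integer.
\end{proofclaim}

It follows that at least $d/(qk)\geq d/k^2$ kinds are spoilt.
At most $|U|$ edges of $M$ meet $U$.
Hence there are at least $d/k^2-|U|\geq d/(2k^2)$ labels $\kappa$ that do not appear exactly $y_\kappa$ times in $M$.

If $k$ is not a prime power, we use the labels as colours.
Then $d\leq r\leq(d+1)^k$, the fair shares are the integers $y_\kappa$, and every density is at least $\rho:=\min_\ba\theta_\ba(\sigma)/2$.
If $k$ is a power of $q$, then $t$ divides every $y_\kappa$, and we split the edges with label $\kappa$ into $y_\kappa/t$ colours of $tN$ edges each.
This is a balanced colouring with $r=(2d)^k/q$ colours, each with fair share $t$.
Every label that appears the wrong number of times in $M$ contains a colour that does so too.

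In both cases, $r$ depends only on $k$ and $d$, and $d\leq r\leq(2d)^k$.
So at least $d/(2k^2)\geq r^{1/k}/(4k^2)$ colours miss their fair share.
Letting $d$ grow gives infinitely many values of $r$.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have found the optimal order of the error in terms of $r$ for large complete hosts with dense colour classes.
Three directions seem worth pursuing.

\subsection{Many colours}

We have not optimised the exponent $\gamma$, but our proof does need $n$ to be polynomially larger than $r$.
Without this assumption, Lemma~\ref{lem:balancing} with $h_0=\chi$ only gives $\imb_k(n,r)=O_k(r)$.
We expect that the assumption can be dropped for graphs.

\begin{conjecture}
There is $C>0$ such that $\imb_2(n,r)\leq C\sqrt r$ for all $n$ divisible by $2r$.
\end{conjecture}

The case $n=2r$ is the analogue for complete graphs of Stein's problem on transversals in $r\times r$ arrays in which every symbol appears $r$ times~\cite{Ste}.
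For that problem, Chakraborti, Christoph, Hunter, Montgomery and Petrov~\cite{CCHMP} showed that the worst-case number of missed symbols lies between $\Omega(\sqrt r)$ and $r^{1-\Omega(1)}$.

\subsection{Other hosts}

The Key Lemma has no direct analogue for perfect matchings in $K_{n,n}$.
To see this, split one side into $r$ equal parts and colour each edge by the part that it meets.
Every switcher then has effect zero, so no colour can be traded for others.
This example relies on the fact that vertices on opposite sides have no common neighbours.
It is therefore natural to ask whether the bound $O(\sqrt r)$ persists in large regular graphs of degree at least $(1/2+\varepsilon)n$, where all common neighbourhoods are large.

\subsection{Divisibility}

The balanced colourings in Theorem~\ref{thm:lower} require $k$ to be a power of a prime $q$, and $r$ to have the form $(2d)^k/q$.
We do not know whether the upper bound in Corollary~\ref{cor:matchings} is sharp for $k=6$, or whether it is sharp for graphs when the number of colours is prime.

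\end{document}
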